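\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\D}{\mathcal D}

\title{\bf Discontinuous planar Li\'enard systems satisfying a Chiellini inequality have at most two limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Liu proved that a planar piecewise linear system with two nodes and a straight separation line has at most two crossing limit cycles, counting multiplicities. We remove the assumption of linearity. The same bound holds for $\dot x=F(x)-y$, $\dot y=g(x)$, where $F$ and $g$ may jump at $x=0$, whenever $xg(x)>0$ and $F''g-F'g'+\delta F'^3$ keeps its sign for some real $\delta$. We also determine exactly how far the ratio of determinant to squared trace, in its nonlinear form, may vary on the two sides. For any two prescribed intervals of values, not both single points, the optimal bound is either two or infinity, and we decide which.
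\end{abstract}

\section{Introduction and statement of the main results}

Models with switches, relays or dry friction lead to differential systems that are discontinuous along a line. Counting their limit cycles is the nonsmooth counterpart of the second part of Hilbert's 16th problem. Here the line is $x=0$, and all periodic orbits are \emph{crossing} ones: they meet the line, and only at points where both vector fields cross it transversally in the same direction. A limit cycle is an isolated periodic orbit. Its multiplicity is that of the corresponding fixed point of the return map.

The best understood case is the piecewise linear system
\begin{equation}\label{PWL}
\dot{\mathbf x}=\begin{cases}\mathbf A^-\mathbf x+\mathbf b^-,&x<0,\\ \mathbf A^+\mathbf x+\mathbf b^+,&x>0,\end{cases}\qquad \mathbf x=(x,y)^T.
\end{equation}
It can have two limit cycles when both subsystems have nodes \cite{HY}, and three when foci are allowed \cite{LP}. A uniform upper bound of eight was given in \cite{CFN}. Table \ref{tab} lists the sharp results obtained since.

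\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Subsystems & Result & Reference\\
\midrule
nodes with distinct eigenvalues & at most 2, with multiplicity & Chen--Liu \cite{CL}\\
saddles or diagonalizable nodes & each multiplicity at most 2 & Arakaki--Panazzolo \cite{AP}\\
arbitrary & at most 3 & Xu--Yu \cite{XY}\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the limit cycles of system \eqref{PWL}.}\label{tab}
\end{table}

These results rest on explicit formulas for linear flows. We ask how much of the theorem of Chen and Liu depends on linearity. When system \eqref{PWL} has a periodic orbit, it can be put in the Li\'enard form
\begin{equation}\label{L}
\dot x=F(x)-y,\quad \dot y=g(x),\qquad
(F,g)=\begin{cases}(F_L,g_L),&x_L<x<0,\\ (F_R,g_R),&0<x<x_R.\end{cases}
\end{equation}
We study \eqref{L} for arbitrary functions $F_{L,R}$, $g_{L,R}$ that are $C^\infty$ up to $x=0$. The ends $x_L,x_R$ may be infinite. Put
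$$f=F',\qquad b=F_R(0)-F_L(0),\qquad \Delta_\delta=f'g-fg'+\delta f^3\quad(\delta\in\mathbb R).$$

For discontinuous Li\'enard systems there are uniqueness criteria \cite{LPT,LCC} and a two-cycle criterion under symmetry \cite{CHX}. Two-cycle criteria based on third derivatives of $F$ with respect to the energy variable appear in \cite{OAI,CCT}. Our main result needs neither symmetry nor third derivatives.

\begin{Theorem}\label{main}
Suppose that $xg(x)>0$ for $x\ne0$ and that, for some real $\delta$, the function $\Delta_\delta$ is either nonnegative or nonpositive on all of $(x_L,0)\cup(0,x_R)$. Then system \eqref{L} has at most two limit cycles, counting multiplicities. If also $b\Delta_\delta\le0$, it has at most one, which is hyperbolic.
\end{Theorem}

The equation $\Delta_\delta=0$ is Chiellini's integrability condition \cite{Ch}. For $\delta=0$ the inequality is the monotonicity of $f/g$ in Zhang Zhifen's uniqueness theorem \cite{Zh}. For linear subsystems a suitable $\delta$ always exists, so Theorem \ref{main} contains the theorem of \cite{CL}, in the following wider form.

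\begin{Corollary}\label{lin}
If neither subsystem of \eqref{PWL} has a focus or a center in its own open half-plane, then there are at most two limit cycles, counting multiplicities.
\end{Corollary}

The second theorem shows that this extension is optimal in a precise sense. Where $f\ne0$, put
$$\kappa=\frac{fg'-f'g}{f^3},\qquad\text{so that}\qquad \Delta_\delta=(\delta-\kappa)f^3 .$$
For a linear subsystem, $\kappa$ is the determinant divided by the squared trace. Saddles have $\kappa<0$, nodes have $0<\kappa\le\frac14$, and foci have $\kappa>\frac14$. Given nonempty intervals $I_L,I_R$, consider all systems \eqref{L} in which $f_L,f_R$ have no zeros, $\kappa\in I_L$ for $x<0$, and $\kappa\in I_R$ for $x>0$. Nothing is assumed about the sign of $g$. Let $\mathcal N(I_L,I_R)$ be the supremum of their numbers of limit cycles, counting multiplicities.

\begin{Theorem}\label{class}
Suppose that $I_L$ and $I_R$ are not both single points. Then $\mathcal N(I_L,I_R)=2$ if
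\begin{equation}\label{sep}
I_L\cup I_R\subset(-\infty,\tfrac14]\qquad\text{and}\qquad \big(\sup I_L\le\inf I_R\ \text{ or }\ \sup I_R\le\inf I_L\big).
\end{equation}
In every other case $\mathcal N(I_L,I_R)=\infty$, even if only hyperbolic limit cycles are counted.
\end{Theorem}

The excluded case of two points is, after a change of variables, the linear case of Table \ref{tab}.

We use two ideas from earlier work. Describing a half-orbit by its width and midpoint, and transporting these data down from its top, is the method of \cite{OAI}, where the comparison is with profiles quadratic in the energy. Comparing the normalized curvatures of two linear half maps at equal slopes is the method of \cite{XY}, and a related comparison is made in \cite{CL}. The new ingredient is Theorem \ref{comp}, which bounds the curvature of a nonlinear half map by that of a linear one.

Section \ref{s2} introduces the half maps and the successor function. Section \ref{s3} states Theorem \ref{comp} and deduces the results above. Section \ref{s4} proves Theorem \ref{comp}, and Section \ref{s5} discusses the hypotheses.

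\section{Preliminaries}\label{s2}

By \cite{FPT}, if system \eqref{PWL} has a periodic orbit, then a homeomorphism that preserves $x=0$ and is affine on each half-plane takes it to \eqref{L} with
\begin{equation}\label{can}
F_L=T_Lx,\qquad F_R=T_Rx+b,\qquad g_{L,R}=D_{L,R}\,x-a_{L,R}.
\end{equation}
Here $T_{L,R}$ and $D_{L,R}$ are the traces and determinants of the two matrices.

We use two transformations, both of which preserve $\kappa$. The \emph{reversal} changes the signs of $y$ and of time, and replaces $F$ by $-F$. The \emph{mirror} changes the signs of $x$ and of time, replaces $(F,g)$ by $(F(-x),-g(-x))$, and exchanges the half-planes.

Where $f>0$, take $X=F(x)$ as variable and a new time $s$ with $\dot s=f$. Then \eqref{L} becomes
\begin{equation}\label{duf}
X''-X'+\gamma(X)=0,\qquad \gamma=g/f,\qquad d\gamma/dX=\kappa .
\end{equation}

\begin{Proposition}\label{noeq}
Let $x_1$ be the largest abscissa on a periodic orbit. Then $g(x_1)>0$. If $f\neq0$ and $\kappa\le\frac14$ on $(0,x_1]$, then $g>0$ on $(0,x_1]$.
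\end{Proposition}

\begin{proof}
At the rightmost point $\dot x=0$ and $\ddot x=-g(x_1)\le0$. This point is not an equilibrium, so $g(x_1)>0$. For the second claim we may assume $f>0$. Suppose $g(x_0)=0$ with $0<x_0<x_1$, and put $X_0=F(x_0)$. While $X\ge X_0$, the function $V=e^{-s/2}(X-X_0)$ satisfies
$$V''=e^{-s/2}\big(\tfrac14(X-X_0)-\gamma(X)\big)\ge0 .$$
But $V$ is positive on an interval at whose ends it vanishes, a contradiction.
\end{proof}

\subsection{The Poincar\'e half maps}

Assume $xg(x)>0$ for $x\ne0$. On either side use the coordinate $z=\int_0^xg>0$, and define the \emph{profile} $\varphi$ by $\varphi(z)=F(x)$. It is smooth for $z>0$ and continuous at $0$. On both sides
\begin{equation}\label{arc}
\frac{dz}{dy}=\varphi(z)-y,\qquad \varphi'=\frac fg,\qquad Q:=\varphi''+\delta\varphi'^3=\frac{\Delta_\delta}{g^3}.
\end{equation}

The \emph{arc} with top $c>0$ is the solution $z(y;c)$ with $z(\varphi(c);c)=c$. Every critical point has $z_{yy}=-1$, so the top is the only one. Since $\varphi$ is bounded on $[0,c]$, the arc reaches each level $h\in[0,c)$ at two finite values $y_-<y_+$. Put
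$$p=\varphi(h)-y_-,\qquad q=y_+-\varphi(h),\qquad \ell=p+q,\qquad m=\tfrac12(y_-+y_+).$$
These are functions of $(h,c)$, and $p,q>0$ for $h>0$. The derivative $z_c$ equals $1$ at the top and solves $(z_c)_y=\varphi'(z)z_c$. Hence
\begin{equation}\label{pc}
pp_c=z_c(y_-)>0,\qquad qq_c=z_c(y_+)>0 .
\end{equation}
Define
\begin{gather*}
\theta=\log\frac qp,\qquad \omega=\log\frac{q_c}{p_c},\qquad k=\frac{\ell\,\omega_c}{\ell_c},\qquad t=\theta+\omega,\qquad \tau=\ell\varphi'(h),\\
\rho=e^\theta,\qquad A=\frac{p_c}{\ell_c}=\frac1{1+e^\omega},\qquad B=\frac{q_c}{\ell_c}=1-A .
\end{gather*}
Thus $e^\omega$ is the slope of the half map $p\mapsto q$, and $k$ is a normalized curvature. By \eqref{pc}, $t=\int_{y_-}^{y_+}\varphi'(z)\,dy$. The reversal changes the signs of $\theta,\omega,k,t,\tau$ and $Q$. At a fixed level,
\begin{equation}\label{m}
m=\varphi(h)+\frac\ell2\tanh\frac\theta2,\qquad \frac{dm}{d\ell}=\frac12\tanh\frac\omega2,\qquad \frac{d^2m}{d\ell^2}=\frac{ABk}{\ell}.
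\end{equation}

Call an arc \emph{transverse} if $p,q>0$ at $h=0$. Near its ends it solves $dy/dx=g/(F-y)$, which is smooth up to $x=0$. So transversality is an open condition, $p_c,q_c$ stay positive at $h=0$, and $\theta,\omega,k$ are continuous there. By monotonicity in $c$, the tops of the transverse arcs form an interval. At $h=0$, therefore, $m$ is a smooth function of $\ell$ on an open interval, possibly empty.

The first line of \eqref{tr} below appears in \cite[Section 2]{OAI} in other notation.

\begin{Proposition}\label{transport}
Fix $c$ and put $\D=-pq\,\partial_h$. For $0<h<c$,
\begin{equation}\label{tr}
\begin{gathered}
\D\log\ell=1,\qquad \D\omega=2\sinh\theta,\qquad \D\theta=\tau-2\sinh\theta,\qquad \D t=\tau,\\
\D\tau=\tau+\frac{\delta\rho\,\tau^3}{(1+\rho)^2}-\ell pq\,Q(h),\qquad
\D k=(1+\rho)\Big[\Big(A+\frac B\rho\Big)k-2A\rho+\frac{2B}{\rho^2}\Big].
\end{gathered}
\end{equation}
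As $h\to c$ we have $t,\tau,\theta,\omega=O(\ell)$ and $k=\omega+O(\ell^3)$.
\end{Proposition}

\begin{proof}
From \eqref{arc}, $-p_h=1/p-\varphi'(h)$ and $-q_h=1/q+\varphi'(h)$. Differentiating in $c$ gives
$$-\omega_h=\frac1{p^2}-\frac1{q^2},\qquad \ell_{ch}=\Big(\frac A{p^2}+\frac B{q^2}\Big)\ell_c,\qquad \omega_{ch}=2\Big(\frac A{p^3}-\frac B{q^3}\Big)\ell_c .$$
Substitution in the definitions gives \eqref{tr}.

By the Morse lemma with parameters, near the top $y_\pm=Y(h+v^2/2,\pm v)$, where $v^2=2(c-h)$, $Y$ is smooth and $Y_v(c,0)=1$. So $\ell$ is odd and $m$ is even in $v$, and $m$ is a smooth function of $(h,\ell)$ that is even in $\ell$. By \eqref{m}, $\omega$ is smooth and odd in $\ell$. Hence $\omega=O(\ell)$ and $k=\ell\,\partial_\ell\omega=\omega+O(\ell^3)$. Finally $t,\tau=O(\ell)$, and $\theta=t-\omega$.
\end{proof}

\subsection{The successor function $d(\cdot)$}

Let $m_L(\ell)$, $m_R(\ell)$ be the midpoints of the left and right transverse arcs at $h=0$. On their common interval $J$ of definition put
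$$d(\ell)=m_R(\ell)-m_L(\ell).$$
On each side the map $y_-\mapsto y_+$ is decreasing, so the return map is increasing. Hence a periodic orbit consists of one left and one right transverse arc with the same ends, and every such pair is a periodic orbit. The graphs of the two maps $y_-\mapsto y_+$ become those of $m_L,m_R$ in the linear coordinates $(\ell,m)$. Thus limit cycles correspond to isolated zeros of $d$, with the same multiplicities, and the sign of $d$ is the sign of the outward displacement. Adding a constant to $F_R$ adds it to $d$.

Without any assumption on the sign of $g$, the function $d$ and the formulas \eqref{m} still make sense near a pair of transverse half-orbits of equal width. One then takes $\omega=\log(dq/dp)$ and $k=\ell\,d\omega/d\ell$.

\subsection{The linear half maps}

The comparison systems are
\begin{equation}\label{model}
\dot x=x-y,\qquad \dot y=\delta x+a\qquad(x>0,\ a\neq0),
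\end{equation}
for which $\kappa=\delta$ and $\Delta_\delta=0$. We parametrize their half maps by the return time, as in \cite{XY}. Let $S''=(\frac14-\delta)S$, $S(0)=0$, $S'(0)=1$, and put
$$\xi(s)=e^{s/2}S(s),\qquad \eta(s)=\int_0^s\xi,\qquad \Omega(t)=\log\frac{\eta(t)}{\eta(-t)}.$$
Note that $\eta(\pm t)=\int_0^te^{\pm s/2}S(s)\,ds$. Let $t^*$ be the first positive zero of $S$, that is,
$$t^*=\pi\big/\sqrt{\delta-1/4}\quad(\delta>\tfrac14),\qquad t^*=\infty\quad(\delta\le\tfrac14),\qquad\text{and put}\quad \omega^*=t^*/2 .$$
We have $\xi'-\xi+\delta\eta=1$, $\ \xi'^2-\xi\xi''=e^s$ and
\begin{equation}\label{wr}
\xi^2-\eta\xi'=e^s\eta(-s),
\end{equation}
because both sides of \eqref{wr} solve $V'=V+\xi$, $V(0)=0$. The orbit leaving $(0,-p)$ has $x(s)=p\xi(s)-a\eta(s)$. If it returns at time $t$, with $\xi(t)\ne0$, these identities give
\begin{equation}\label{pq}
p=\frac{a\eta(t)}{\xi(t)},\qquad q=\frac{ae^t\eta(-t)}{\xi(t)},\qquad \frac{dp}{dt}=\frac q{\xi(t)},\qquad \frac{dq}{dt}=\frac{pe^t}{\xi(t)}.
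\end{equation}
Consequently
\begin{equation}\label{data}
\omega=\Omega(t),\qquad \theta=t-\Omega(t),\qquad k=\Omega'(t)S(t)\frac{\cosh(\theta/2)}{\cosh(\omega/2)} .
\end{equation}

\begin{Proposition}\label{linear}
\begin{description}
\item[$(i)$] $\Omega$ is an increasing diffeomorphism of $(-t^*,t^*)$ onto $(-\omega^*,\omega^*)$. Thus \eqref{data} defines smooth odd functions $\theta=\Theta(\omega)$ and $k=K(\omega)$. Moreover $K(\omega)=\omega+O(\omega^3)$.
\item[$(ii)$] For $0<\omega<\omega^*$ we have $K>0$, $0<\Theta<\omega$ and $\Theta'>0$. If $\delta>\frac14$, these functions extend continuously by $\Theta(\pm\omega^*)=\pm\omega^*$ and $K(\pm\omega^*)=0$.
\item[$(iii)$] For $a>0$, every number in $(0,t^*)$ is the return time of a transverse arc of \eqref{model} lying in $\{g>0\}$. The relations \eqref{data} hold at every level of this arc.
\item[$(iv)$] With $r=e^{\Theta(\omega)}$,
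\begin{equation}\label{K}
(r-1)K'=(Ar+B)K-2Ar^2+2B/r .
\end{equation}
In particular, $K$ is $C^1$ up to $\pm\omega^*$ when $\delta>\frac14$.
\end{description}
\end{Proposition}

\begin{proof}
The function $\Omega$ is smooth and odd, with $\Omega'(0)=\frac23$, and
\begin{equation}\label{Om}
\Omega'(t)=\frac{e^{-t/2}S(t)\,\big(e^t\eta(-t)-\eta(t)\big)}{\eta(t)\eta(-t)}.
\end{equation}
For $0<t<t^*$ the integrals give $\eta(t)<e^t\eta(-t)$. Hence $\Omega(t)<t$ and $\Omega'(t)>0$. Next, since $S(s)-S(t-s)=2S'(t/2)S(s-t/2)$,
$$e^{-t/4}\eta(t)-e^{t/4}\eta(-t)=4S'(t/2)\int_0^{t/2}\sinh(u/2)S(u)\,du .$$
So $\Omega(t)>t/2$ for $0<t<t^*$, with equality at $t^*$ if $t^*$ is finite. By \eqref{pq}, $d\theta/dt=(e^\omega-e^\theta)/\xi(t)>0$. This proves $(i)$ and $(ii)$.

By \eqref{wr}, $\eta/\xi$ increases on $(0,t^*)$. For $a>0$ and $p$ as in \eqref{pq}, it follows that $x(s)>0$ on $(0,t)$. The affine function $g$ is positive at $0$ and at the largest value of $x$, hence in between. Cutting the arc at a higher level gives an arc of \eqref{model} with another $a>0$, and \eqref{data} does not involve $a$. This proves $(iii)$. Along such an arc $\D k=K'(\omega)\D\omega$, which is \eqref{K} for $\omega>0$. The reversal and continuity give the other values.
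\end{proof}

\section{The multiplicity and number of limit cycles of system \eqref{L}}\label{s3}

The following comparison theorem is proved in Section \ref{s4}.

\begin{Theorem}\label{comp}
Consider a transverse arc with top $c$, and suppose that $Q\ge0$ on $(0,c]$. Then at $h=0$ we have $\omega\ge-\omega^*$. If also $\omega\le\omega^*$ there, then
$$\theta\le\Theta(\omega),\qquad k\ge K(\omega),$$
and $k=K(\omega)$ if and only if $Q\equiv0$ on $(0,c]$.
\end{Theorem}

By the reversal, $Q\le0$ implies $\omega\le\omega^*$, and it implies $\theta\ge\Theta(\omega)$ and $k\le K(\omega)$ when $\omega\ge-\omega^*$. The case of equality is the same.

\begin{proof}[Proof of Theorem \ref{main}]
The reversal changes the signs of $\Delta_\delta$ and $b$. So we may assume $\Delta_\delta\ge0$ and, for the last assertion, $b\le0$. By \eqref{arc}, $Q_R\ge0\ge Q_L$. Let $J_0$ be the set of $\ell\in J$ for which $Q$ vanishes identically along both arcs of width $\ell$. It is a relatively closed initial segment of $J$, possibly empty.

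Suppose $d'(\ell)=0$. By \eqref{m}, $\omega_L$ and $\omega_R$ have a common value $\omega$. Theorem \ref{comp} gives first $|\omega|\le\omega^*$ and then $k_R\ge K(\omega)\ge k_L$. Unless $\ell\in J_0$, one of these two inequalities is strict, and $d''(\ell)>0$.

On $J_0$ both $\omega_L$ and $\omega_R$ solve $\ell\,d\omega/d\ell=K(\omega)$, and $K$ is $C^1$. Hence either $d'$ has no zero in $J_0$, or $d$ is constant on $J_0$. Put $J_1=J$ in the first case and $J_1=J\setminus J_0$ in the second. The open interval $J_1$ contains every isolated zero of $d$, and $d''>0$ at each critical point in $J_1$. So $d'$ has at most one zero there, and it is simple. By Rolle's theorem, $d$ has at most two zeros in $J_1$, counting multiplicities.

Now let $b\le0$. If $d'(\ell)\le0$, then $-\omega^*\le\omega_R\le\omega_L\le\omega^*$, and so
$$\theta_R\le\Theta(\omega_R)\le\Theta(\omega_L)\le\theta_L .$$
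By \eqref{m}, $d(\ell)\le b\le0$. If $d$ had two zeros or a double zero in $J_1$, we would have $d>0>d'$ just to the left of the first one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lin}]
For \eqref{can}, $\Delta_\delta$ equals the constant $T(\delta T^2-D)$ on each side. Choose $\delta$ so that the left constant is zero. Then $\Delta_\delta$ keeps its sign.

Let $x_1$ be the largest abscissa on a periodic orbit. If $g$ vanished in $(0,x_1)$, then $D_R>0$, because $g(x_1)>0$. The equilibrium is neither a focus nor a center, so $T_R^2\ge4D_R>0$. This contradicts Proposition \ref{noeq}. The left side is treated by the mirror. Hence all periodic orbits lie in a strip on which Theorem \ref{main} applies.
\end{proof}

For the infinite values in Theorem \ref{class} we perturb a degenerate orbit near its rightmost point.

\begin{Lemma}\label{pert}
Suppose that $f_R$ has no zeros and that $d=d'=d''=0$ at some periodic orbit. For every $n$, one can change $F_R$ so that there are at least $n$ hyperbolic limit cycles, $f_R$ still has no zeros, and the change of $\kappa$ is uniformly as small as we wish.
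\end{Lemma}

\begin{proof}
Near the rightmost point $g>0$, so \eqref{arc} is valid there. Let $c$ be the value of $z$ at this point. Choose $\chi\in C_c^\infty(\mathbb R)$ with
$$\int_{\mathbb R}\chi(j-v^2/2)\,dv=(-1)^j,\qquad j=1,\dots,n+1 .$$
A combination of nonnegative bumps supported in the intervals $(j-1,j)$ will do, since the equations for its coefficients are triangular with positive diagonal. For small $\mu>0$, replace $\varphi(z)$ by
$$\varphi(z)+\mu^{9/4}\chi\big((z-c)/\mu\big).$$
This changes $\varphi'$ by $O(\mu^{5/4})$ and $\kappa=-\varphi''/\varphi'^3$ by $O(\mu^{1/4})$.

Fix $y_1<\varphi(c)<y_2$ close to $\varphi(c)$. Let $z_j$ be the unperturbed solution with top $c+\mu j$, and let $\hat z_j$ be the perturbed solution with the same value at $y_1$. On $[y_1,y_2]$, the difference $u=\hat z_j-z_j$ satisfies
$$u_y=\big(\varphi'(z(y;c))+o(1)\big)u+\mu^{9/4}\chi\big((\hat z_j-c)/\mu\big).$$
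Hence $u=O(\mu^{9/4})$. Put $y=\varphi(c)+\sqrt\mu\,v$. The last term is then supported in a bounded range of $v$, on which $(\hat z_j-c)/\mu\to j-v^2/2$ uniformly. Therefore
$$u(y_2)=\mu^{11/4}\big((-1)^jC+o(1)\big),\qquad C>0 .$$
The rest of the turn, from $y_2$ back to $y_1$, avoids the perturbed strip. The unperturbed return map on $y=y_1$ moves $z_j(y_1)$ by $O(\mu^3)=o(\mu^{11/4})$. So the perturbed displacements at these $n+1$ points alternate in sign, and the new $d$ changes sign at least $n$ times. By Sard's theorem, adding a suitable small constant to $F_R$ makes all the zeros between these points simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
In the examples below the right subsystem is \eqref{model} with parameters $(\delta_R,a_R)$, and the left one is the mirror of \eqref{model} with parameters $(\delta_L,a_L)$. A constant may be added to $F_R$.

\emph{Step 1: \eqref{sep} holds.} By Proposition \ref{noeq} and its mirror, all periodic orbits lie in a strip where $xg>0$ for $x\ne0$. If $f_L$ and $f_R$ have the same sign, take $\delta=\frac14$. Otherwise take $\delta$ between $I_L$ and $I_R$. In both cases $\Delta_\delta=(\delta-\kappa)f^3$ keeps its sign, so $\mathcal N\le2$.

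For the lower bound choose distinct $\delta_L\in I_L$, $\delta_R\in I_R$. By \eqref{pq}, the width at a given $\omega$ is proportional to $a$. Choose $a_L,a_R>0$ so that the arcs with $\omega=1$ have equal widths. There $d'=0$, and $d''\ne0$ by Theorem \ref{comp} with $\delta=\delta_L$. Adding a suitable constant to $F_R$ gives two simple zeros.

\emph{Step 2: the second condition in \eqref{sep} fails.} Then one interval contains an interior point $\delta$ of the other. Using the mirror, assume that $\delta$ is interior to $I_R$. With $\delta_L=\delta_R=\delta$ and $a_L=a_R=1$ we have $d\equiv0$. Lemma \ref{pert} gives $\mathcal N=\infty$.

\emph{Step 3: the first condition in \eqref{sep} fails.} We may assume that $I_R$ is not a point. Choose distinct $\delta_L\in I_L$ and $\delta_R$ interior to $I_R$ so that the larger one, $\delta_1$, exceeds $\frac14$. Call the smaller one $\delta_2$.

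Consider \eqref{model} with $\delta=\delta_1$ and $a=-1$. Since $S(s+t^*)=-S(s)$, we have $\eta(-t)>0$ on $(0,2t^*]$ and $\eta(2t^*)<0$. Let $\hat t\in(t^*,2t^*)$ be the zero of $\eta$. For $t^*<t<\hat t$, formula \eqref{pq} gives $p,q>0$. The function $x=p\xi+\eta$ is positive on $(0,t^*]$. It is also positive on $(t^*,t)$, where $\xi<0$ and $\eta/\xi$ increases to $-p$. So this is a transverse half-orbit.

Since $q^2-p^2=2\int_0^tx'(s)^2ds>0$, formulas \eqref{pq} and \eqref{Om} show that $\omega=\Omega(t)$ has negative derivative on $(t^*,\hat t)$. It runs from $\omega^*$ to $-\infty$. The width is therefore a smooth positive function $\ell_1(\omega)$ on $[0,\omega^*)$, and $\ell_1\to\infty$ as $\omega\to\omega^*$.

For \eqref{model} with $\delta=\delta_2$ and $a>0$, write the width as $a\ell_2(\omega)$. Then $\ell_2(0^+)=0$. Since $\delta_2<\delta_1$, the function $\ell_2$ is finite at the value $\omega^*$ belonging to $\delta_1$. So $\ell_2/\ell_1$ tends to zero at both ends of $(0,\omega^*)$ and has an interior maximum. Choose $a$ so that $a\ell_2=\ell_1$ there. At that point the two half maps have the same $\ell$, $\omega$ and $k$, so $d'=d''=0$. Add a constant to $F_R$ to make $d=0$, and apply Lemma \ref{pert}.
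\end{proof}

\section{Proof of Theorem \ref{comp}}\label{s4}

Fix a transverse arc with $Q\ge0$ on $(0,c]$. By the mirror we may assume that it lies in $x>0$. We parametrize its levels by $\lambda=\log\ell$, so that $\D=d/d\lambda$. As $h$ decreases from $c$ to $0$, $\lambda$ increases from $-\infty$ to a finite value $\lambda_0$. The functions $\varphi'$ and $Q$ are evaluated at $h$.

\subsection{Preliminaries for the proof of Theorem \ref{comp}}

Put $W(u)=1-u+\delta u^2$, $u_1=\varphi'p$ and $u_2=-\varphi'q$. From $\D p=q(1-u_1)$, $\D q=p(1-u_2)$ and $\D\varphi'=-pq\varphi''$ we get
\begin{equation}\label{u}
\D u_1=\varphi'q\,W(u_1)-p^2q\,Q,\qquad \D u_2=-\varphi'p\,W(u_2)+pq^2Q .
\end{equation}

\begin{Lemma}\label{first}
We have $t>-t^*$ for all $\lambda<\lambda_0$. On any interval $(-\infty,\lambda_1)$ on which $t<t^*$, we have $\omega\ge\Omega(t)$, with equality at level $h$ if and only if $Q\equiv0$ on $[h,c]$.
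\end{Lemma}

\begin{proof}
Define
$$\Phi(\theta,\tau)=\int_{-\tau\rho/(1+\rho)}^{\tau/(1+\rho)}\frac{du}{W(u)}$$
for those $\tau$ for which $W>0$ on the segment of integration. If $\delta\le\frac14$, then $W$ has a positive zero, at which the integral diverges. If $\delta>\frac14$, then $W>0$ and $\int_{\mathbb R}du/W=t^*$. In both cases $\Phi(\theta,\cdot)$ is an increasing diffeomorphism onto $(-t^*,t^*)$. Its inverse $\psi(t,\theta)$ is smooth, with $\psi(0,\theta)=0$ and $\psi_t(0,\theta)=1$.

Along the arc the limits of integration are $u_2$ and $u_1$. Wherever $\Phi$ is defined, \eqref{u} gives
\begin{equation}\label{Phi}
\D(t-\Phi)=pq\,Q\Big(\frac p{W(u_1)}+\frac q{W(u_2)}\Big).
\end{equation}
For $\delta>\frac14$ this yields $t\ge\Phi>-t^*$, which proves the first assertion.

Let $\mathcal V$ be the vector field in $(t,\theta,\tau)$ obtained from \eqref{tr} by setting $Q=0$. The computation leading to \eqref{Phi} shows that $t-\Phi$ is a first integral of $\mathcal V$. Hence $\mathcal V$ is tangent to the zero set of $U=\psi(t,\theta)-\tau$, and $\mathcal VU=\alpha_1U$ for $|t|<t^*$, where
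$$\alpha_1=1-\psi_t-\psi_\theta+\frac{\delta\rho\,(\tau^2+\tau\psi+\psi^2)}{(1+\rho)^2}.$$
Along the arc, therefore,
$$\D U=\alpha_1U+\ell pq\,Q .$$
As $\lambda\to-\infty$ we have $U\to0$ and $\alpha_1=O(e^\lambda)$. By variation of constants $U\ge0$, with equality at level $h$ exactly when $Q\equiv0$ on $[h,c]$.

Now put $R=\omega-\Omega(t)=t-\Omega(t)-\theta$. By \eqref{tr},
$$\D R=\big[2\sinh\theta-\Omega'(t)\psi(t,\theta)\big]+\Omega'(t)U .$$
On the linear arcs of Proposition \ref{linear}$(iii)$ and their reversals, $R\equiv0$, and $U\equiv0$ by the previous paragraph. So the bracket vanishes on the whole curve $\theta=t-\Omega(t)$, $|t|<t^*$. It therefore equals $\alpha_2R$, where $\alpha_2(t,\theta)$ is smooth and $\alpha_2(0,0)=-2$. Since $R\to0$ and $\alpha_2\to-2$ as $\lambda\to-\infty$,
$$R(\lambda)=\int_{-\infty}^{\lambda}\exp\Big(\int_{\lambda'}^{\lambda}\alpha_2\Big)\,\Omega'(t)\,U\,d\lambda' .$$
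The lemma follows because $\Omega'>0$.
\end{proof}

For $|t|\le t^*$ and $|\omega|\le\omega^*$, the inequality $\omega\ge\Omega(t)$ is equivalent to $\theta\le\Theta(\omega)$, and the cases of equality correspond. The next lemma passes from $\theta$ to $k$.

\begin{Lemma}\label{second}
Put $Z=k-K(\omega)$, $r=e^{\Theta(\omega)}$ and $\alpha_3=1+A\rho+B/\rho$. On any interval on which $|\omega|\le\omega^*$,
$$\D Z=\alpha_3Z+(1+1/\rho)\,\alpha_4\,(r-\rho)\qquad\text{with }\alpha_4>0 .$$
\end{Lemma}

\begin{proof}
By \eqref{tr},
$$\D Z=\alpha_3Z+(1+1/\rho)\big[(A\rho+B)K-2A\rho^2+2B/\rho-(\rho-1)K'\big].$$
By \eqref{K}, the bracket vanishes at $\rho=r$. With $\beta=B/r$, it therefore equals $(r-\rho)\alpha_4$, where
$$\alpha_4=K'-AK+2A(\rho+r)+2\beta/\rho .$$
For $\omega=0$ this is positive, since $K=0$ and $K'=1$. For $\omega\neq0$, eliminating $K'$ by \eqref{K} gives
$$\alpha_4=2A\rho+\frac{2\beta}{\rho}+\frac K{r-1}+2\,\frac{\beta-Ar}{r-1}.$$
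We have $\beta/A=e^{\omega-\Theta(\omega)}$. By Proposition \ref{linear}$(ii)$ and oddness, both $K/(r-1)$ and $(\beta-A)/(r-1)$ are nonnegative. Hence
$$\frac{\beta-Ar}{r-1}=-A+\frac{\beta-A}{r-1}=-\beta+r\,\frac{\beta-A}{r-1}\ge-\min\{A,\beta\}.$$
It follows that $\alpha_4\ge2\min\{A,\beta\}(\rho+1/\rho-1)>0$.
\end{proof}

\subsection{The proof of Theorem \ref{comp}}

We distinguish three cases. Only the first occurs when $\delta\le\frac14$.

\medskip\noindent\emph{Case 1: $t<t^*$ and $\omega\le\omega^*$ for all $\lambda<\lambda_0$.}
By Lemma \ref{first}, $\omega>-\omega^*$ and $\rho\le r$ for all $\lambda<\lambda_0$, and $\rho\equiv r$ exactly when $Q\equiv0$. By Lemma \ref{second}, the function $Z\exp\big(-\int_{\lambda_0}^\lambda\alpha_3\big)$ is nondecreasing, and it is constant exactly when $Q\equiv0$. It tends to zero as $\lambda\to-\infty$, because $Z=O(\ell^3)$ and $\alpha_3=2+O(\ell)$. Since $\theta,\omega,k$ are continuous at $\lambda_0$, all assertions follow.

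\medskip
In the remaining cases $\delta>\frac14$. Also $Q\not\equiv0$, since $Q\equiv0$ gives $t=\Phi<t^*$ and $\omega=\Omega(t)<\omega^*$.

We record the signs of $\tau$ and $\theta$. The function $\varphi'\exp(\delta\int\varphi'^2dz)$ is nondecreasing in $z$, because $Q\ge0$. So, as $\lambda$ increases, $\tau$ is positive, then zero, then negative, where some of these stages may be absent. The positive stage is present: otherwise $\tau\le0$ throughout, \eqref{tr} gives $t,\theta,\omega\le0$, and we are in Case 1. From $\D\theta=\tau-2\sinh\theta$ we see that $\theta>0$ as long as $\tau\ge0$. After that $\theta$ has at most one zero, beyond which it is negative. Thus $\omega$ increases strictly, and may then decrease strictly.

\medskip\noindent\emph{Case 2: $t<t^*$ for all $\lambda<\lambda_0$, and $\omega>\omega^*$ somewhere.}
Lemma \ref{first} and continuity give the assertions on $\omega$ and $\theta$. Assume $\omega(\lambda_0)\le\omega^*$. Then $\{\omega>\omega^*\}$ is an interval $(\lambda_1,\lambda_2)$ with $\lambda_2\le\lambda_0$, and $\omega=\omega^*$ at both ends. The argument of Case 1 gives $k(\lambda_1)\ge K(\omega^*)=0$. It suffices to prove that $k(\lambda_2)>k(\lambda_1)$, because Lemmas \ref{first} and \ref{second} then give $Z>0$ on $[\lambda_2,\lambda_0]$.

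We first show that $t_c\ge0$. While $\tau>0$, the part of the arc above level $h$ is a solution of \eqref{duf} with $\kappa\le\delta$. It starts with $X'=p$ and returns at $s=t$ with $X'=-q$. The variation $v=\partial X/\partial p$ satisfies
$$v''-v'+\kappa v=0,\qquad v(0)=0,\qquad v'(0)=1 .$$
Since $t<t^*$, Sturm comparison with $\xi$ gives $v(t)>0$. Hence $\partial t/\partial p=v(t)/q>0$. Once $\tau\le0$, we have $\D t_c=-pq\,\varphi'\,(p_c/p^2+q_c/q^2)\ge0$. So $t_c\ge0$ at every level.

Put $N=k+2(B-A)$. The identity $t=\theta+\omega$ and \eqref{tr} give
$$N=\frac{\ell\,t_c}{\ell_c}+(\rho-1)\Big(A+\frac B\rho\Big),\qquad
\D N=\alpha_3N-2\Big(A\rho+\frac B\rho\Big)\Big(\rho-\frac1\rho\Big).$$
The first formula shows that $N\ge0$ while $\theta\ge0$. The second shows that this persists when $\theta<0$. From the second formula and $\D B=AB(\rho-1/\rho)$ we also get
$$\D\Big(\frac NB+2\omega-2e^{-\omega}\Big)=\frac{1+\rho}{B\rho}\Big[N+2(\rho-1)^2\Big(\frac B\rho-A\Big)\Big].$$
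On $(\lambda_1,\lambda_2)$ we have $\theta=t-\omega<\omega^*<\omega$, that is, $B/\rho>A$. So the right side is positive there, except possibly at one point. As $\omega(\lambda_1)=\omega(\lambda_2)$, we conclude that $k(\lambda_2)>k(\lambda_1)$.

\medskip\noindent\emph{Case 3: $t=t^*$ at a first value $\lambda_1<\lambda_0$.}
We show that $\omega(\lambda_0)>\omega^*$, which leaves nothing more to prove. We have $\tau(\lambda_1)\ge0$, and $\omega(\lambda_1)\ge\omega^*$ by Lemma \ref{first}. If $\theta>0$ on $(\lambda_1,\lambda_0)$, we are done. Otherwise there are $\lambda_1\le\lambda_2<\lambda_3<\lambda_0$ with
$$\tau(\lambda_2)=0,\qquad \tau<0\ \text{ on }(\lambda_2,\lambda_0),\qquad \theta(\lambda_3)=0 .$$
Then $t(\lambda_2)\ge t^*$, and $\omega$ increases strictly on $[\lambda_1,\lambda_3]$.

For $\sigma\le0$ define
$$H(\lambda,\sigma)=t-\int_{-\sigma q}^{\sigma p}\frac{1-\delta u}{W(u)}\,du,\qquad
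M(\lambda,\sigma)=\frac{\ell\,\big(1+\delta\sigma(q-p)\big)}{W(\sigma p)W(-\sigma q)} .$$
For $\lambda\ge\lambda_2$ put $\widehat H(\lambda)=H(\lambda,\varphi')$. Using $u(1-\delta u)=1-W(u)$, $\ 2(1-\delta u)=1-W'(u)$ and \eqref{u}, we find
$$\partial_\sigma H=-M,\qquad \lim_{\sigma\to-\infty}H=\omega+\omega^*,\qquad \D\widehat H=pq\,Q\,M(\lambda,\varphi').$$

At $\lambda_2$ we have $\widehat H=t\ge t^*$ and $M(\lambda_2,0)>0$. Since $\varphi'$ leaves zero at $\lambda_2$, the function $Q$ does not vanish identically on any interval $(\lambda_2,\lambda_2+\varepsilon)$. Hence there is $\lambda_4\in(\lambda_2,\lambda_3)$ with
$$H_0:=\min\{\widehat H(\lambda_4),\ \omega(\lambda_4)+\omega^*\}>t^* .$$
Suppose $\D\widehat H<0$ at some $\lambda\ge\lambda_4$. Then $M(\lambda,\varphi')<0$. This forces $q>p$, so $\lambda<\lambda_3$ and $M(\lambda,\sigma)<0$ for all $\sigma\le\varphi'$. It follows that $\widehat H>\omega+\omega^*\ge H_0$ at that point. Thus $\widehat H$ cannot decrease where $\widehat H\le H_0$, and so $\widehat H\ge H_0$ on $[\lambda_4,\lambda_0)$.

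For $\lambda\ge\lambda_3$ we have $q\le p$, so $M>0$ for all $\sigma\le0$. Therefore $\omega+\omega^*>\widehat H\ge H_0$. Letting $\lambda\to\lambda_0$ gives $\omega(\lambda_0)\ge H_0-\omega^*>\omega^*$. This completes the proof. \hfill$\Box$

\section{Discussion}\label{s5}

The bound of Chen and Liu follows from a differential inequality on $F$ and $g$. The proof treats nodes, improper nodes, saddles and nonlinear subsystems together, and it needs no computer algebra.

Neither hypothesis of Theorem \ref{main} can be dropped, even at the price of a larger finite bound. The systems in Step 2 of the proof of Theorem \ref{class} satisfy $xg>0$ on a strip containing the limit cycles constructed there. For $0<\delta<\frac14$ they are piecewise $C^2$-close to a linear system with two nodes. The systems in Step 3 satisfy the sign condition on $\Delta_\delta$ with $\delta=\delta_L$, but their cycles surround a focus. In particular, the bound of three in \cite{XY} has no extension in terms of the ranges of $\kappa$ alone.

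Theorem \ref{class} concerns whole classes of systems. For an individual system, the condition of Theorem \ref{main} is only sufficient. We have not considered sliding limit cycles, or subsystems that cannot be put in Li\'enard form.

\end{document}
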